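\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sbe}{\subseteq}
\newcommand{\s}{\sigma}
\allowdisplaybreaks

\begin{document}

\title{Supporting trees for rearrangement operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
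Let $\tau$ be a length preserving permutation of the dyadic intervals. We prove
that the induced rearrangement of the Haar system is an isomorphism on $L^p_0$,
$1<p\ne2<\infty$, if and only if the dyadic intervals split into finitely many
collections, each with a supporting tree. This is a nested family of sets $A_I$
with $|A_I|\le|I|$ that cover a fixed proportion of both $I$ and $\tau(I)$.
If $\tau$ and $\tau^{-1}$ satisfy Semenov's condition with constant $\kappa$, then
$8\kappa^2$ collections suffice. This proves the supporting tree conjecture of
Kamont and M\"uller. It follows that the rearranged dyadic averages are dominated
pointwise by products of three conditional expectations, and that Stein's
martingale inequality alone makes the rearrangement an isomorphism of the
Rademacher--Hardy spaces $H^p_X$.
\end{abstract}

\section{Introduction}

Let $\cD$ be the collection of dyadic subintervals of $[0,1)$ and let
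$\tau:\cD\to\cD$ be a permutation with $|\tau(I)|=|I|$. It acts on the Haar
system by $T_\tau h_I=h_{\tau(I)}$, and on Haar series with coefficients in a Banach
space $X$ by
\[ \Id_X\otimes T_\tau:\ \sum_{I\in\cD}a_Ih_I\ \to\ \sum_{I\in\cD}a_Ih_{\tau(I)} . \]
By Semenov's theorem \cite{Sem,SS}, $T_\tau$ is an isomorphism on the mean zero
functions in $L^p$, $1<p\ne2<\infty$, exactly if there is a $\kappa$ such that
\begin{equation}\label{eqn:two}
 \frac1\kappa\Big|\bigcup_{I\in\cC}I\Big|\le\Big|\bigcup_{I\in\cC}\tau(I)\Big|
 \le\kappa\Big|\bigcup_{I\in\cC}I\Big|\qquad\text{for all }\cC\sbe\cD .
\end{equation}
This condition only compares measures. Our aim is to find the geometric structure
behind it.

The question arises in the vector valued theory. Geiss and M\"uller \cite{GM}
showed that the UMD-property and the type of $X$ can obstruct the boundedness of
$\Id_X\otimes T_\tau$, and they proved extrapolation theorems, which were
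extended in \cite{M}. Those theorems start from a vector valued estimate. The
classical way to obtain one, going back to Figiel's work on shifts \cite{Fig},
is to place $I$ and $\tau(I)$ in a single atom of a new filtration. Kamont and
M\"uller \cite{KM} therefore introduced {\em supporting trees}: families of
sets $A_I$, any two of them nested or disjoint, with
\[ |A_I|\le C|I|,\qquad |A_I\cap I|\ge\delta|I|,\qquad
   |A_I\cap\tau(I)|\ge\delta|I| . \]
They conjectured that under \eqref{eqn:two} one can split $\cD$ into $N(\kappa)$
collections, each of which has a supporting tree. They verified this for a class
of shifts, and for general $\tau$ they constructed trees for a suitable block
basis. We prove the conjecture for all $\tau$.

Section \ref{sec:examples} contains two examples that delimit the result.
Example \ref{ex:rotation} satisfies one half of \eqref{eqn:two} and is unbounded
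for $X=\ell_q$, $q>2$, although these are UMD-spaces of type $2$.
Example \ref{ex:odometer} shows that the splitting of $\cD$ cannot be avoided.

In Section \ref{sec:main} we state the main result, Theorem \ref{thm:main}, and
apply it. Corollary \ref{cor:domination} dominates the rearranged averages
pointwise by conditional expectations. Corollary \ref{cor:vector} gives vector
valued estimates that need only Stein's inequality in $X$. For UMD-spaces it bounds
$\Id_X\otimes T_\tau$ by the cube of the UMD-constant. That supporting trees
give boundedness for UMD-spaces, the weaker conjecture of \cite{KM}, was
observed there.

Sections \ref{sec:stopping} and \ref{sec:mixing} treat finite collections, for
which one tree suffices. The proof is an induction on the Semenov constants.
Proposition \ref{prop:decomposition} splits a collection into classes with smaller
constants. The number of classes is unbounded, but on average only boundedly many
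of them are in use at a given place and scale. Proposition \ref{prop:scheme}
joins fractional trees for the classes by letting them use the same mass in turn.
The fractional tree is then rounded to a tree of sets.

In Section \ref{sec:infinite} we pass to all of $\cD$. At small scales, $\tau$
essentially follows boundedly many measurable matchings of $[0,1)$, and
along each matching the finite trees can be stacked.

Besides dyadic stopping times, the proof borrows two tools: the rounding method of
Beck and Fiala \cite{BF}, in the multiple choice form of Karp et al.\
\cite{Karp}, and the Borel colouring theorem of Kechris, Solecki and Todorcevic
\cite{KST}. As in the conjecture, $\tau$ preserves lengths throughout.
We do not claim that our constants are optimal.

\section{Preliminaries}

We write $\cD_k$ for the dyadic intervals of length $2^{-k}$, $\bE_k$ for the
corresponding conditional expectation, and $\cC^*=\bigcup_{I\in\cC}I$. The Haar
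functions are normalized in $L^\infty$, and $L^p_{X,0}$ is the mean zero subspace
of $L^p_X=L^p_X([0,1))$. We identify $[0,1)$ with $\Delta=\{0,1\}^{\mathbb N}$.
This alters a countable set and makes the dyadic intervals compact. All intervals
and squares below are dyadic.

\paragraph{Sparse collections.}
For a measurable set $F$, an interval $I$ and $t>0$ the maximal inequality reads
\begin{equation}\label{eqn:doob}
 \big|\{K\sbe I:\ |K\cap F|\ge t|K|\}^*\big|\le|I\cap F|/t .
\end{equation}
A collection $\cG\sbe\cD$ is {\em sparse} if at most half of each $G\in\cG$ is covered
by strictly smaller members of $\cG$. A sparse collection of subintervals of $I$
satisfies $\sum_{G\in\cG}|G|\le2|I|$.

\paragraph{Semenov's condition.}
The permutation $\tau$ satisfies {\em Semenov's condition} with constant $\kappa$ if
$|\tau(\cC)^*|\le\kappa|\cC^*|$ for all $\cC\sbe\cD$. It suffices to test this on
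the collections $\{K:K\sbe I\}$. For $1<p<2$ the condition is equivalent to the
boundedness of $T_\tau$ on $L^p_0$ \cite{Sem,SS}. We always take $\kappa$ to be a
positive integer.

\paragraph{Supporting trees.}
Measurable sets $A_I\sbe[0,1)$, $I\in\cC$, form a {\em supporting tree} for $\tau$
on $\cC$ with constant $\delta>0$ if
\begin{enumerate}[(T1)]
\item $I\ne J$, $|I|\le|J|$ and $A_I\cap A_J\ne\emptyset$ imply $|I|<|J|$ and
      $A_I\sbe A_J$,
\item $|A_I|\le|I|$, \ $|A_I\cap I|\ge\delta|I|$ \ and \
      $|A_I\cap\tau(I)|\ge\delta|I|$.
\end{enumerate}
This is slightly more than is required in \cite{KM}.

\paragraph{Families of squares.}
A {\em square} is a set $R=R_1\times R_2$ with $R_1,R_2\in\cD$ of the same length
$\ell(R)$. The index $\s$ always ranges over $\{1,2\}$. We denote the coordinate
projections of $\Delta^2$ by $\pi_\s$ and put $\Sigma_\s I=\pi_\s^{-1}(I)$.
A {\em family} is a non-empty set $\cR$ of squares on which the maps
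$R\mapsto R_\s$ are injective. For $\cE\sbe\cR$ and $U\sbe\Delta^2$ let
\[ \cE[U]=\{R\in\cE:R\sbe U\},\qquad
   s_\s(\cE)=\Big|\bigcup_{R\in\cE}R_\s\Big| . \]
Let $\kappa_1(\cR)$ and $\kappa_2(\cR)$ be the suprema of $s_2(\cE)/s_1(\cE)$
and $s_1(\cE)/s_2(\cE)$ over all non-empty $\cE\sbe\cR$. Both are at least one,
and they do not increase when we pass to a subfamily. Considering maximal
intervals, we see that
\begin{equation}\label{eqn:test}
 \kappa_1(\cR)=\sup_{R\in\cR}\frac{s_2(\cR[\Sigma_1R_1])}{\ell(R)} .
\end{equation}
We call $\cR$ a {\em $\kappa$-family} if $\kappa_1(\cR),\kappa_2(\cR)\le\kappa$.
Thus \eqref{eqn:two} says that $\{I\times\tau(I):I\in\cD\}$ is a $\kappa$-family.
In a $\kappa$-family, summing over the intervals $J$ with $|J|=|I|$ gives
\begin{equation}\label{eqn:column}
 \sum_Js_1(\cR[I\times J])\le\kappa\sum_Js_2(\cR[I\times J])
 =\kappa\,s_2(\cR[\Sigma_1I])\le\kappa^2|I| .
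\end{equation}

\paragraph{UMD-spaces and Stein's inequality.}
Let $1<p<\infty$ and let $(r_I)$, $(r_k)$ be independent Bernoulli variables. Norms
of random sums include the expectation over the signs. The norm of the
Rademacher--Hardy space $H^p_X$ is $\|\sum r_Ia_I1_I\|_{L^p_X}$, cf.\ \cite{M}.
Let $\St_p(X)$ be the best constant, over all filtrations $(\cA_k)$ on $[0,1)$, in
Stein's inequality
\[ \Big\|\sum_kr_k\bE(f_k|\cA_k)\Big\|_{L^p_X}
   \le\St_p(X)\Big\|\sum_kr_kf_k\Big\|_{L^p_X} . \]
The UMD-constant $\beta_p(X)$ is the unconditionality constant of martingale
differences in $L^p_X$. We shall use that $\beta_{p'}(X^*)=\beta_p(X)$ and
Bourgain's estimate $\St_p(X)\le\beta_p(X)$; see \cite[Section 4.2]{HNVW}.

\section{Two examples}\label{sec:examples}

The failure of the one-sided Semenov condition in \cite[Example 3.2]{GM} is caused
by a lack of type. Our first example shows that type $2$ is no remedy. Its test
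function is modelled on the inequalities of Kwapie\'n and Sch\"utt \cite{KS}.

\begin{example}\label{ex:rotation}\rm
There is a permutation $\tau$ satisfying Semenov's condition with $\kappa=4$ such
that $\Id_X\otimes T_\tau$ is unbounded on $L^p_{X,0}$ whenever $X=\ell_q$ and
$1<p\le2<q<\infty$.
\end{example}

\begin{proof}
Let $m=2^n$ and write the intervals of length $m^{-j}$ as words $(i_1,\dots,i_j)$ in
base $m$. Put $\tau_m(i_1,\dots,i_j)=(i_j,i_1,\dots,i_{j-1})$, and let $\tau_m$ fix
all other intervals. Suppose that $m^{-j-1}<|I|\le m^{-j}$. The images of the words
in $I$ with at least $j+2$ letters lie in the preimage of $I$ under the digit
shift, which has measure $|I|$. The image of $I$, the images of the words in $I$
with $j+1$ letters, and the fixed subintervals of $I$ each cover at most $|I|$.
Hence $\kappa=4$ is admissible.

Let $f=\sum_{j=1}^m\sum_{I=(i_1,\dots,i_j)}e_{i_j}h_I$, where $(e_i)$ is the unit
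vector basis of $\ell_q$. The $i$-th coordinate of $f$ is bounded by the number of
occurrences of $i$ among the first $m$ digits. This is a binomial variable with
mean one, so $\|f\|_{L^p_X}\le\|f\|_{L^q_X}\le C_qm^{1/q}$. At a point with first
digit $i$, the rearranged function equals $e_i$ times a sum of $m$ Rademacher
functions. Its norm is therefore at least $\sqrt{m/2}$. To obtain $\tau$, place a
rescaled copy of $\tau_{2^n}$ on $[2^{-n},2^{-n+1})$ for every $n\ge1$ and fix the
remaining intervals.
\end{proof}

\begin{example}\label{ex:odometer}\rm
Let $\phi$ be the adding machine on $\Delta$ and $\tau(I)=\phi(I)$. Then
\eqref{eqn:two} holds with $\kappa=1$, but $\tau$ has no supporting tree on all of
$\cD$.
\end{example}

\begin{proof}
The map $\phi$ is measure preserving and ergodic, and it permutes each $\cD_k$.
Suppose that $(A_I)_{I\in\cD}$ is a supporting tree and let $A=A_{[0,1/2)}$. If $x$
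is a density point of $A$ and $I\ni x$ is small, then $A_I$ meets $A$, so that
$A_I\sbe A$ and $|\phi(I)\cap A|\ge\delta|I|$. Thus $\phi^{-1}(A)$ has positive
lower density at almost every point of $A$. Hence $A$ is invariant up to a null
set, although $0<|A|<1$.
\end{proof}

\section{Supporting trees and the Semenov condition}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\tau$ be a permutation of $\cD$ with $|\tau(I)|=|I|$. The following are
equivalent:
\begin{enumerate}[{\rm (i)}]
\item $T_\tau$ is an isomorphism on $L^p_0$ for some $1<p\ne2<\infty$.
\item Both $\tau$ and $\tau^{-1}$ satisfy Semenov's condition.
\item $\cD$ is the disjoint union of finitely many collections
      $\cC_1,\dots,\cC_N$, and $\tau$ has a supporting tree on each of them.
\end{enumerate}
If {\rm (ii)} holds with constant $\kappa$, then {\rm (iii)} holds with
$N\le8\kappa^2$ and with a constant $\delta\ge(2\kappa)^{-c\kappa^2}$, where $c$ is
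absolute.
\end{theorem}

We draw two consequences first. In both, $\tau$ satisfies (ii) and $N$, $\delta$
are as in the theorem. The first concerns the rearranged averages
\[ P_{k,\tau}f=\sum_{I\in\cD_k}\Big(\frac1{|I|}\int_If\Big)1_{\tau(I)}, \]
which govern the extrapolation argument in \cite[Section 4]{GM}.

\begin{cor}\label{cor:domination}
There are filtrations $(\cA^i_k)_{k\ge0}$, $i=1,\dots,N$, on $[0,1)$ such that for all
$k$ and all integrable $f\ge0$,
\[ P_{k,\tau}f\le\delta^{-2}\sum_{i=1}^N\bE_k\,\bE(\bE_kf\,|\,\cA^i_k). \]
\end{cor}

\begin{proof}
Let $\cA^i_k$ be generated by the sets $A_I$ with $I\in\cC_i$ and $|I|\ge2^{-k}$. If
$I\in\cC_i\cap\cD_k$, then $A_I$ is an atom of $\cA_k^i$ by (T1). By (T2),
\begin{equation}\label{eqn:cond}
 \bE(1_{A_I\cap I}|\cA^i_k)=\alpha_I1_{A_I},\qquad
 \bE_k1_{A_I\cap\tau(I)}=\alpha'_I1_{\tau(I)},\qquad\alpha_I,\alpha_I'\ge\delta .
\end{equation}
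Hence $1_{\tau(I)}\le\delta^{-2}\bE_k\bE(1_I|\cA^i_k)$, and we sum over $I$.
\end{proof}

\begin{cor}\label{cor:vector}
Let $X$ be a Banach space and $1<p<\infty$. Then
\begin{align*}
 \|\Id_X\otimes T_\tau:H^p_X\to H^p_X\|&\le N\delta^{-2}\,\St_p(X)^2,\\
 \|\Id_X\otimes T_\tau:L^p_{X,0}\to L^p_X\|&\le2N\delta^{-2}\,\beta_p(X)^3,
\end{align*}
and the same estimates hold for $\tau^{-1}$.
\end{cor}

\begin{proof}
Let $f=\sum a_Ih_I$ be a finite sum and fix $i$. The sets belonging to one level $k$
are disjoint, so we may replace $r_I$ by $r_k$ in the sums below. The contraction
principle, Stein's inequality and \eqref{eqn:cond} give
\[ \Big\|\sum_{I\in\cC_i}r_Ia_I1_{\tau(I)}\Big\|_{L^p_X}
 \le\frac{\St_p(X)}\delta\Big\|\sum_{I\in\cC_i}r_Ia_I1_{A_I}\Big\|_{L^p_X}
 \le\frac{\St_p(X)^2}{\delta^2}\|f\|_{H^p_X} . \]
This proves the first estimate. For the second, take $g\in L^{p'}_{X^*}$ and put
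$b_I=|I|^{-1}\int gh_{\tau(I)}$ if $a_I\ne0$, and $b_I=0$ otherwise. Then
$\int\langle(\Id_X\otimes T_\tau)f,g\rangle=\sum\langle a_I,b_I\rangle|I|$, and
\[ \sum_{I\in\cC_i}\langle a_I,b_I\rangle|I|
 =\bE\int\Big\langle\sum_{I\in\cC_i}r_Ia_I1_{A_I},\
   \sum_{I\in\cC_i}r_I\frac{b_I}{\alpha'_I}1_{A_I\cap\tau(I)}\Big\rangle . \]
The two sums on the right have norms at most
$\delta^{-1}\St_p(X)\beta_p(X)\|f\|_{L^p_X}$ and
$2\delta^{-1}\beta_p(X)\|g\|_{L^{p'}_{X^*}}$, respectively.
\end{proof}

The first estimate reaches beyond UMD-spaces, since Stein's inequality holds in
all UMD$^+$-spaces and these need not be UMD \cite{plus}.

The core of Theorem \ref{thm:main} is a statement about finite families. We
formulate it for a general measure on $\Delta^2$, because we need it for several
measures.

\begin{theorem}\label{thm:finite}
For each $\kappa$ there is a $\delta_0\ge(2\kappa)^{-c\kappa^2}$, with $c$ absolute,
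for which the following holds. Let $\cR$ be a finite $\kappa$-family and let $\mu$
be a finite atomless Borel measure on $\Delta^2$ with
$\mu(\Sigma_\s R_\s)\ge\ell(R)$ for all $R\in\cR$ and both $\s$. Then there are sets
$B_R$, $R\in\cR$, each a finite union of squares and contained in
$\bigcup_{P\in\cR}(\Sigma_1P_1\cup\Sigma_2P_2)$, such that
\begin{enumerate}[{\rm (i)}]
\item $P\ne R$, $\ell(P)\le\ell(R)$ and $B_P\cap B_R\ne\emptyset$ imply
      $\ell(P)<\ell(R)$ and $B_P\sbe B_R$,
\item $\mu(B_R)\le\ell(R)$, and $\mu(B_R\cap\Sigma_\s R_\s)\ge\delta_0\ell(R)$ for
      both $\s$.
\end{enumerate}
\end{theorem}

Taking for $\mu$ the Lebesgue measure on the diagonal, we see that under
\eqref{eqn:two} every finite subcollection of $\cD$ has a single supporting tree.
Theorem \ref{thm:finite} is proved in Section \ref{sec:mixing} and
Theorem \ref{thm:main} in Section \ref{sec:infinite}.

\section{A stopping time decomposition}\label{sec:stopping}

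In this section $\cR$ is a finite $\kappa$-family. For
$t\in\bigcup_{R\in\cR}R_\s$ let $R^\s(t)$ be the smallest square of $\cR$ whose
$\s$-th side contains $t$. For $P\in\cR$ and $U\sbe\Delta^2$ put
\[ c_\s(P)=|\{t:R^\s(t)=P\}|,\qquad c_\s[U]=\sum_{P\in\cR[U]}c_\s(P). \]
Note that $c_\s[U]\le s_\s(\cR[U])$.

\begin{prop}\label{prop:decomposition}
There is a partition of $\cR$ into classes $\cB$, each with a {\em root} $Q_\cB$, a
square containing all members of $\cB$, such that for both $\s$:
\begin{enumerate}[{\rm (D1)}]
\item $c_\s[Q_\cB\cap\Sigma_\s R_\s]\ge\ell(R)/16$ for all $R\in\cB$.
\item Each class is a singleton or satisfies
      \[ \kappa_1(\cB)+\kappa_2(\cB)\le\kappa_1(\cR)+\kappa_2(\cR)-\frac1{2\kappa}. \]
\item For every $I\in\cD$,
      \[ \sum_{\cB:\ \ell(Q_\cB)\ge|I|}s_\s(\cB[\Sigma_\s I])\le171\kappa^4|I| . \]
\end{enumerate}
\end{prop}

We first prove a one-sided version.

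\begin{lemma}\label{lem:onesided}
There is a partition of $\cR$ into classes with roots such that {\rm (D1)} holds for
$\s=1$, each class is a singleton or satisfies
$\kappa_1(\cB)\le\kappa_1(\cR)-1/(2\kappa)$, and
\begin{equation}\label{eqn:overlap}
 \sum_{\cB:\ \ell(Q_\cB)>|J|}s_1(\cB[I\times J])\le85\kappa^2|I|
 \qquad\text{whenever }|I|\le|J| .
\end{equation}
\end{lemma}

\begin{proof}
For $W\in\cD$ let $F_W$ be the set of all $t$ for which $R^1(t)$ is defined and has
its second side in $W$. Put $z(I,W)=|I\cap F_W|/|I|$. This increases with $W$, and
\begin{equation}\label{eqn:z}
 z(R_1,W)\,\ell(R)=c_1[R_1\times W]\qquad\text{for }R\in\cR,\ W\supseteq R_2 .
\end{equation}
In particular $z(R_1,\Delta)=1$.
\smallskip

(a) {\em Groups.} We first form groups, which will later be divided into classes. A
group $\cH$ comes with intervals $I_\cH$ and $W_\cH$, where $|I_\cH|\le|W_\cH|$. It is
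{\em alive} at $I\sbe I_\cH$ if $z(K,W_\cH)<1/2$ for all $K$ with
$I\sbe K\sbe I_\cH$. It {\em accepts} $R$ if it is alive at $R_1$ and
$R_2\sbe W_\cH$. We go through $\cR$ by decreasing side length and treat $R$ as
follows.
\begin{itemize}
\item If some existing group accepts $R$, then $R$ joins the accepting group with
      the largest $I_\cH$.
\item If not, and $z(R_1,R_2)\ge1/4$, then $\{R\}$ is a class with root $R$.
\item In the remaining case $R$ starts a new group $\cH$. We put $I_\cH=R_1$ and let
      $W_\cH$ be the largest interval containing $R_2$ with $z(R_1,W_\cH)<1/4$.
\end{itemize}
Different groups have different $I_\cH$, and
\begin{equation}\label{eqn:birth}
 z(I_\cH,W_\cH)<\tfrac14\le z(I_\cH,J)\qquad\text{for all }J\supsetneq W_\cH .
\end{equation}
We claim the following.
\begin{quote}
$(*)$ If $I_{\cH'}\subsetneq I_\cH$ and $\cH$ is alive at $I_{\cH'}$, then
$P_2\cap W_\cH=\emptyset$ for all $P\in\cH'$.
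\end{quote}
Otherwise $P_2\sbe W_\cH$ for some $P\in\cH'$, so $W_\cH$ and $W_{\cH'}$ intersect.
The square that started $\cH'$ was not accepted by $\cH$, so
$W_{\cH'}\not\sbe W_\cH$. Hence $W_\cH\sbe W_{\cH'}$. As $\cH'$ is alive at $P_1$, the
monotonicity of $z$ shows that $\cH$ is alive at $P_1$ too. Then $\cH$ accepts $P$,
and $P$ could not have been put into $\cH'$. This proves $(*)$.

Fix $G\in\cD$. A group with $I_\cH\supseteq G$ and $\cH[\Sigma_1G]\ne\emptyset$ is
alive at $G$. By $(*)$, squares from two different such groups have disjoint second
sides. Therefore
\begin{equation}\label{eqn:groups}
 \sum_{\cH:\ I_\cH\supseteq G}s_1(\cH[\Sigma_1G])
 \le\kappa\,s_2(\cR[\Sigma_1G])\le\kappa^2|G| .
\end{equation}

(b) {\em Classes.} We go through each group $\cH$ by decreasing side length. A square
$R\in\cH$ that does not yet belong to a class becomes the {\em top} of a new class
$\cB$. Let $V_\cB$ be the smallest interval containing $W_\cH$ with
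$z(R_1,V_\cB)\ge1/8$. Let $Y_R$ be the union of the intervals $K\sbe R_1$ with
$z(K,V_\cB)<1/16$. The class $\cB$ consists of all $P\in\cH$ with $P_1\sbe R_1$ and
$z(K,V_\cB)\ge1/16$ for all $K$ with $P_1\sbe K\sbe R_1$. Its root is the square
that contains $R$ and has second side $V_\cB$.

If $R'$ is another top in $\cH$ with $R'_1\sbe R_1$, then $R_1'$ lies in one of the
intervals that form $Y_R$. Hence $\cB$ has no member in $\Sigma_1R_1'$. So the classes
are disjoint, and so are the sets $R_1\setminus Y_R$. From
\[ \tfrac18|R_1|\le|R_1\cap F_{V_\cB}|\le\tfrac1{16}|Y_R|+|R_1\setminus Y_R| \]
we get $|R_1\setminus Y_R|\ge|R_1|/16$. Given $G$, the side lengths of the tops in
$\cH[\Sigma_1G]$ thus add up to at most $16s_1(\cH[\Sigma_1G])$. At most one further
class of $\cH$ has members in $\Sigma_1G$. Together with \eqref{eqn:groups} this yields
\begin{equation}\label{eqn:classes}
 \sum_{\cH:\ I_\cH\supseteq G}\ \sum_{\cB\sbe\cH}s_1(\cB[\Sigma_1G])\le17\kappa^2|G| .
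\end{equation}

(c) {\em The first two assertions.} Property (D1) for $\s=1$ follows from
\eqref{eqn:z} and the construction. Now let $R\in\cB\sbe\cH$. Then
$|R_1\setminus F_{W_\cH}|>\ell(R)/2$. The squares $R^1(t)$ with
$t\in R_1\setminus F_{W_\cH}$ form a subfamily $\cE$ of $\cR[\Sigma_1R_1]$ whose second
sides are disjoint from $W_\cH$, and
$s_2(\cE)\ge s_1(\cE)/\kappa\ge\ell(R)/(2\kappa)$. All second sides in $\cB$ lie in
$W_\cH$. Hence
\[ s_2(\cB[\Sigma_1R_1])\le s_2(\cR[\Sigma_1R_1])-s_2(\cE)
   \le\Big(\kappa_1(\cR)-\frac1{2\kappa}\Big)\ell(R), \]
and \eqref{eqn:test} gives the bound for $\kappa_1(\cB)$.
\smallskip

(d) {\em Proof of \eqref{eqn:overlap}.} Fix $I$ and $J$, and let $\cB$ contribute to the
sum. The singletons from (a) do not contribute, so $\cB$ lies in a group $\cH$. Also
$V_\cB\supsetneq J$, and $W_\cH$ meets $J$. We shall find an interval $G$ with
\begin{equation}\label{eqn:G}
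 G\sbe I_\cH\qquad\text{and}\qquad\cB[I\times J]\sbe\cB[\Sigma_1G].
\end{equation}
It will belong to $\{I\}\cup\cG_1\cup\cG_2$, where $\cG_1$ and $\cG_2$ are sparse
collections of subintervals of $I$ that do not depend on $\cB$. Summing
\eqref{eqn:classes} over these $G$ then gives the bound $5\cdot17\kappa^2|I|$.

If $I_\cH\supseteq I$, take $G=I$. Otherwise $I_\cH\subsetneq I$, and there are two cases.

Suppose that $W_\cH\supseteq J$. Take $G=I_\cH$, and let $\cG_1$ be the collection of
all intervals arising in this case. If $I_{\cH'}\subsetneq I_\cH$ both arise, then
$\cH'$ has a member with second side in $J\sbe W_\cH$. By $(*)$, $\cH$ is not alive at
$I_{\cH'}$. So $I_{\cH'}$ lies in an interval $K\sbe I_\cH$ with $z(K,W_\cH)\ge1/2$. By
\eqref{eqn:doob} and \eqref{eqn:birth}, $\cG_1$ is sparse.

Suppose that $W_\cH\subsetneq J$, and let $R$ be the top of $\cB$. Then
$z(I_\cH,J)\ge1/4$ by \eqref{eqn:birth}, whereas $z(R_1,J)<1/8$ by the minimality of
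$V_\cB$. Let $G$ be the largest interval with $R_1\sbe G\sbe I_\cH$ and $z(G,J)<1/8$.
Then \eqref{eqn:G} holds. Define $\cG_2$ as the collection of all intervals that are
maximal, subject to $z(\cdot,J)<1/8$, inside some $H\sbe I$ with $z(H,J)\ge1/4$. It
contains $G$. If $G''\subsetneq G'$ are in $\cG_2$, then the interval $H$ belonging to
$G''$ lies inside $G'$, by the maximality of $G''$. So $\cG_2$ is sparse by
\eqref{eqn:doob}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomposition}]
Consider the partition of the lemma and a square $Q$. Apply \eqref{eqn:overlap} with
$J=Q_2$ to each maximal first side in $\cR[Q]$. Adding up, we get
\[ \sum_{\cB:\ \ell(Q_\cB)>\ell(Q)}s_1(\cB[Q])\le85\kappa^2s_1(\cR[Q]). \]
Now sum over the squares $Q$ with $Q_\s=I$. For $\s=1$ use \eqref{eqn:column}. For
$\s=2$ use $s_2(\cB[Q])\le\kappa s_1(\cB[Q])$ and
$\sum_Qs_1(\cR[Q])=s_1(\cR[\Sigma_2I])\le\kappa|I|$. In both cases
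\begin{equation}\label{eqn:strict}
 \sum_{\cB:\ \ell(Q_\cB)>|I|}s_\s(\cB[\Sigma_\s I])\le85\kappa^4|I| .
\end{equation}
Exchanging the coordinates gives a second partition. It satisfies (D1) for $\s=2$,
reduces $\kappa_2$, and also satisfies \eqref{eqn:strict}.

Each $R\in\cR$ now has two classes, and their roots are nested because both contain
$R$. Keep $R$ in the class with the larger root, preferring the first in case of
equality, and delete it from the other. The remaining non-empty classes, with their
old roots, form a partition that satisfies (D1) and (D2). They satisfy
\eqref{eqn:strict} with constant $170\kappa^4$. Apply this to the two halves of $I$. As
at most one square has $R_\s=I$, we obtain (D3).
\end{proof}

\section{Mixing schemes and finite trees}\label{sec:mixing}

A tree of sets is built from small scales to large ones. Each set consists of some
unused points and some earlier sets, and an earlier set has to be taken as a whole.
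We first relax the last rule and allow an earlier set to be shared.

\begin{definition}\rm
A {\em mixing scheme} on a finite family $\cR$ consists of non-negative numbers
$b_\s(P,R)$ and $\rho(P,R)$, where $P,R\in\cR$, such that:
\begin{enumerate}[(M1)]
\item $b_\s(P,R)=0$ unless $\ell(P)\le\ell(R)$, \ $\rho(P,R)=0$ unless
      $\ell(P)<\ell(R)$, and $\sum_R\rho(P,R)\le1$.
\item The numbers $b_\s(P)=\sum_Rb_\s(P,R)$ satisfy
      $\sum_{P\in\cR[\Sigma_\s I]}b_\s(P)\le|I|$ for all $I\in\cD$.
\end{enumerate}
Its {\em contents} are defined recursively by
\[ m_\s(P,R)=b_\s(P,R)+\sum_{R'}m_\s(P,R')\rho(R',R). \]
The scheme has {\em quality} $\gamma$ if, for all $R\in\cR$,
\[ \sum_{\s,P}m_\s(P,R)\le\ell(R)\qquad\text{and}\qquad
   \sum_{P\in\cR[\Sigma_\s R_\s]}m_\s(P,R)\ge\gamma\ell(R)\quad(\s=1,2). \]
\end{definition}

One may think of $R$ as a vessel. It receives the amount $b_\s(P,R)$ of a material
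$(P,\s)$, taken from the interval $P_\s$, and the fraction $\rho(R',R)$ of the
well-mixed content of the vessel $R'$. Applying (M2) to maximal intervals gives
\begin{equation}\label{eqn:packing}
 \sum_{P\in\cR[\Sigma_\s I]}b_\s(P)\le s_\s(\cR[\Sigma_\s I]).
\end{equation}

\begin{prop}\label{prop:scheme}
Every finite $\kappa$-family has a mixing scheme of quality
$\frac12(6\kappa)^{-20\kappa^2}$.
\end{prop}

\begin{proof}
We show by induction on $n$ that a finite $\kappa$-family with
$\kappa_1(\cR)+\kappa_2(\cR)<2+n/(2\kappa)$ has a scheme of quality
$\frac12(6\kappa)^{-5n}$. The case $n=0$ is void, and $n=4\kappa^2$ gives the assertion.

Let $n\ge1$ and decompose $\cR$ by Proposition \ref{prop:decomposition}. A singleton
$\{R\}$ has a scheme of quality $1/2$, namely $b_\s(R,R)=\ell(R)/2$. By (D2) and the
induction hypothesis, every class has a scheme of quality
$\gamma=\frac12(6\kappa)^{-5(n-1)}$. We denote the data of these schemes by
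$b_\s,\rho,m_\s$, and put $\theta=(16\cdot171\kappa^4)^{-1}$.
\smallskip

(a) {\em The procedure.} A {\em lot} is a vector in $[0,\infty)^\cR$, and its {\em weight}
is the sum of its coordinates. The unit vector $e_P$ stands for one unit of $(P,1)$
together with one unit of $(P,2)$. Lots may be divided into multiples of themselves.
There are two {\em stores}, indexed by $\s$. Every lot in a store has an {\em address},
which is a square containing all squares in the support of the lot. Initially,
store $\s$ holds the lot $c_\s(P)e_P$ at the address $P$, for each $P\in\cR$.

Let $\ell$ run increasingly through the dyadic lengths, from the smallest side length
in $\cR$ up to $1$. For each $\ell$ we carry out three steps.
\begin{enumerate}[1.]
\item {\em Withdrawal.} For each class $\cB$, each $P\in\cB$ with $\ell(P)=\ell$ and each
      $\s$, take lots of total weight $\theta b_\s(P)$ out of store $\s$, from
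      addresses contained in $Q_\cB\cap\Sigma_\s P_\s$. Write their sum as
      $\theta b_\s(P)u_{P,\s}$, where $u_{P,\s}$ has weight one. (Pairs with
      $b_\s(P)=0$ are ignored.)
\item {\em Filling.} For each class $\cB$ and each $R\in\cB$ with $\ell(R)=\ell$, form the lot
      \[ w_R=\theta\sum_{\s}\sum_{P\in\cB}b_\s(P,R)u_{P,\s}
             +\sum_{R'\in\cB}\rho(R',R)w_{R'} . \]
\item {\em Return.} Each class with $\ell(Q_\cB)=\ell$ is now {\em closed}. Its remainders
      $(1-\sum_{R'\in\cB}\rho(R,R'))w_R$, $R\in\cB$, add up to the sum of all lots
      withdrawn for $\cB$. Put them into the stores at the address $Q_\cB$, in such a
      way that each store gets back the weight it gave to $\cB$.
\end{enumerate}

(b) {\em The withdrawals are possible.} Fix $P\in\cB$ with $\ell(P)=\ell$, fix $\s$, and let
$U=Q_\cB\cap\Sigma_\s P_\s$. We follow the weight held by store $\s$ at addresses in $U$.
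Initially it is at least $\ell/16$, by (D1).

A class $\cB'$ that is already closed has $\ell(Q_{\cB'})<\ell$, so its root is contained
in $U$ or disjoint from $U$. All its withdrawals came from addresses inside this root.
Hence its net effect on the weight in $U$ is zero.

The other classes have $\ell(Q_{\cB'})\ge\ell$. A withdrawal from store $\s$ for a square
$P'$ with $\ell(P')\le\ell$ can affect $U$ only if $P'_\s\sbe P_\s$. By
\eqref{eqn:packing} for the classes and by (D3), these withdrawals, including the one
for $P$, have total weight at most
\[ \theta\sum_{\cB':\ \ell(Q_{\cB'})\ge\ell}s_\s(\cB'[\Sigma_\s P_\s])
   \le171\kappa^4\theta\ell=\frac\ell{16} . \]
So there is enough weight for $P$.
\smallskip

(c) {\em The new scheme.} Each lot in a store is a multiple of some $e_P$ or of some
$w_{R'}$. Following its pieces through the procedure, we obtain
\[ w_R=\sum_{P\in\cR}\widetilde b(P,R)e_P+\sum_{R'\in\cR}\widetilde\rho(R',R)w_{R'} . \]
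No piece is used twice. Hence $\sum_R\widetilde\rho(R',R)\le1$ and
$\sum_R\widetilde b(P,R)\le c_1(P)+c_2(P)$. The restrictions on side lengths in (M1) hold.
Indeed, an address used for $P$ has side at most $\ell(P)$, and a returned lot can
only be withdrawn at a strictly later stage. Since
\[ c_1[\Sigma_\s I]+c_2[\Sigma_\s I]\le(1+\kappa)|I|\le2\kappa|I| , \]
the numbers $\widetilde b_1=\widetilde b_2=\widetilde b/(2\kappa)$ and $\widetilde\rho$ form a mixing scheme
on $\cR$. Its contents are $\widetilde m_\s(\cdot,R)=w_R/(2\kappa)$. By step 2, for $R\in\cB$,
\[ w_R=\theta\sum_\s\sum_{P\in\cB}m_\s(P,R)u_{P,\s} . \]
So $w_R$ has weight at most $\theta\ell(R)$. As $u_{P,\s}$ is supported by squares in
$\Sigma_\s P_\s$, the squares in $\Sigma_\s R_\s$ carry weight at least
$\theta\gamma\ell(R)$ of $w_R$. The new scheme therefore has quality
$\theta\gamma/(2\kappa)\ge(6\kappa)^{-5}\gamma$.
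\end{proof}

To remove the sharing we use the following rounding lemma \cite{BF,Karp}. We include
its short proof.

\begin{lemma}\label{lem:rounding}
Let $S$ and $T$ be finite sets. For $x\in S$ let $\rho(x,\cdot)$ be a probability vector
on $T$, and let $a(x,y)\in\mathbb R^n$ satisfy $\|a(x,y)\|_1\le\varepsilon$ for all
$y\in T$. Then there is a map $y:S\to T$ with
\[ \Big\|\sum_xa(x,y(x))-\sum_{x,y}\rho(x,y)a(x,y)\Big\|_\infty\le2\varepsilon . \]
\end{lemma}

\begin{proof}
Let $F$ be the set of pairs with $0<\rho(x,y)<1$, and suppose that $F\ne\emptyset$. At most
$\#F/2$ points $x$ occur in $F$. Call a coordinate $i$ active if
$\sum_F|a_i(x,y)|>2\varepsilon$. There are fewer than $\#F/2$ active coordinates. So we
can move the entries in $F$ along a line, preserving the row sums and the active
coordinates of $\sum\rho(x,y)a(x,y)$, until one more entry becomes $0$ or $1$. We repeat
this until $F$ is empty. A coordinate is unchanged while it is active, and afterwards
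it changes by at most $2\varepsilon$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\gamma=\frac12(6\kappa)^{-20\kappa^2}$ and let $M$ be the least integer with
$2^M\ge96/\gamma$. The strips $\Sigma_\s R_\s$, $R\in\cR$, generate a finite algebra. Split
$\Delta^2$ into $2M$ Borel sets $\Omega_{j,\s}$, $0\le j<M$, which take equal shares of
the measure of each of its atoms. We treat separately, inside
$\Omega_{j,1}\cup\Omega_{j,2}$, the subfamily $\cR'$ of squares of side $2^{-k}$ with
$k\equiv j$ modulo $M$. Put $\mu'=M\mu$ and take a scheme of quality $\gamma$ on $\cR'$.
\smallskip

(a) We choose pairwise disjoint Borel sets
\[ E_{P,\s,R}\sbe\Omega_{j,\s}\cap\Sigma_\s P_\s\qquad\text{with}\qquad
   \mu'(E_{P,\s,R})=\tfrac12b_\s(P,R), \]
in the order of increasing $\ell(P)$. This is possible by (M2), because
$\mu'(\Omega_{j,\s}\cap\Sigma_\s P_\s)\ge\ell(P)/2$. Let $E_R=\bigcup_{P,\s}E_{P,\s,R}$.

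Regard $\rho$ as the transition matrix of a Markov chain, which is killed with the
missing probability. Let $g(R',R)$ be the probability that the chain started at $R'$
visits $R$, so that $g(R,R)=1$. Put
\[ \nu_R=\sum_{R'}g(R',R)\,1_{E_{R'}}\mu' . \]
Since $m_\s(P,R)=\sum_{R'}b_\s(P,R')g(R',R)$, we have
\begin{equation}\label{eqn:three}
 \nu_R(\Delta^2)\le\tfrac12\ell(R),\qquad
 \nu_R(\Sigma_\s R_\s)\ge\tfrac12\gamma\ell(R)\quad(\s=1,2).
\end{equation}

(b) We now replace the rows of $\rho$ by rows with entries $0$ and $1$, one side length
after another in increasing order, and update $g$ and $\nu_R$ accordingly. We show
inductively that each of the three quantities in \eqref{eqn:three} changes by at most
$\gamma\ell(R)/4$ in total.

Suppose that we have reached the side length $\ell$. For $\ell(P)=\ell$ the measure $\nu_P$
will not change any more, and $\nu_P(\Delta^2)\le\ell$ by the inductive claim. The chain
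visits each side length at most once. Hence, for $\ell(R)>\ell$,
\[ \nu_R=\sum_{\ell(P)=\ell}\ \sum_{\ell(R')>\ell}\rho(P,R')\,g(R',R)\,\nu_P+\nu_R', \]
where $g(R',R)$ and $\nu'_R$ do not depend on the rows of side $\ell$. Let $a(P,R')$ be the
vector with coordinates
\[ \frac{g(R',R)\,\nu_P(D)}{\sqrt{\ell\,\ell(R)}},\qquad
   \ell(R)>\ell,\quad D=\Delta^2,\ \Sigma_1R_1,\ \Sigma_2R_2 , \]
and attach the zero vector to the option of being killed. The sum of $g(R',R)$ over all
$R$ of one side length is at most one. Thus
\[ \|a(P,R')\|_1\le3\sum_{i\ge1}2^{-Mi/2}=\frac3{2^{M/2}-1}=:\varepsilon . \]
Lemma \ref{lem:rounding} rounds the rows of side $\ell$ and changes each $\nu_R(D)$ by at
most $2\varepsilon\sqrt{\ell\,\ell(R)}$. Summed over all $\ell<\ell(R)$, the change is at most
\[ \frac{6\,\ell(R)}{(2^{M/2}-1)^2}\le24\cdot2^{-M}\ell(R)\le\frac\gamma4\ell(R). \]

(c) The final chain is deterministic. So $\nu_R=1_{B_R}\mu'$, where $B_R$ is the union of
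the sets $E_{R'}$ with $g(R',R)=1$. If $B_P$ meets $B_R$, then $P$ and $R$ lie on one
trajectory, and this gives (i). Sets belonging to different residues $j$ are disjoint.
Moreover,
\[ \mu(B_R)\le\tfrac34\ell(R),\qquad
   \mu(B_R\cap\Sigma_\s R_\s)\ge\frac\gamma{4M}\ell(R). \]
Finally, approximate the sets $E_R$, $R\in\cR$, in $\mu$-measure by pairwise disjoint
finite unions of squares inside $\bigcup_P(\Sigma_1P_1\cup\Sigma_2P_2)$. This preserves
(i) and gives (ii) with $\delta_0=\gamma/(8M)$.
\end{proof}

\section{Limit matchings and infinite trees}\label{sec:infinite}

By Example \ref{ex:odometer}, one cannot simply pass to a limit in
Theorem \ref{thm:finite}. We have to take into account how $\tau$ links points at
arbitrarily small scales.

\begin{lemma}\label{lem:matchings}
Let $\cR$ be a $\kappa$-family and $L=4\kappa^2-1$. There are Borel sets
$\Lambda_1,\dots,\Lambda_L\sbe\Delta^2$ and a finite atomless Borel measure $\mu$ on
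$\Delta^2$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item Distinct points $(x,y)$ and $(x',y')$ of one $\Lambda_i$ satisfy
      $\{x,y\}\cap\{x',y'\}=\emptyset$.
\item For Borel sets $B\sbe\Lambda_i$ we have $|\pi_1B|+|\pi_2B|=\mu(B)$ and
      $|\pi_\s B|\ge\mu(B)/(1+\kappa)$.
\item Call $R\in\cR$ {\em $k$-good} if it lies in a square $Q$ of side $2^{-k}$ and, for
      some $i$,
      \begin{equation}\label{eqn:good}
       \mu(\Lambda_i\cap Q\cap\Sigma_\s R_\s)\ge\ell(R)/2\qquad\text{for both }\s .
      \end{equation}
      Given $\varepsilon>0$, for every sufficiently large $k$ there is an $n\ge k$ such that
      the set $\cX$ of all $R\in\cR$ with $\ell(R)\le2^{-n}$ that are not $k$-good
      satisfies $s_1(\cX)+s_2(\cX)\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a square $Q$ let $S_\s(Q)$ be the set of points that lie in $R_\s$ for
infinitely many $R\in\cR[Q]$. It is the decreasing limit, as $n\to\infty$, of the unions
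of the $R_\s$ with $R\in\cR[Q]$ and $\ell(R)\le2^{-n}$. Hence $|S_1(Q)|$ and $|S_2(Q)|$
agree up to the factor $\kappa$. Also, $S_\s(Q)$ is the union of the sets $S_\s(Q')$ over
the four quarters $Q'$ of $Q$. Define the Borel set
\[ \Gamma_\s=\{\omega\in\Delta^2:\ \pi_\s\omega\in S_\s(Q)\text{ for all squares }Q\ni\omega\}. \]
For fixed $x$, the squares $Q$ with $x\in S_\s(Q)$ form a tree without leaves. Its
branches are the points of $\Gamma_\s$ above $x$. Therefore
$\pi_\s(\Gamma_\s\cap Q)=S_\s(Q)$, and the number of points of $\Gamma_\s\cap Q$ above $x$
is the increasing limit, as $k\to\infty$, of
\[ \#\{Q'\sbe Q:\ \ell(Q')=2^{-k},\ x\in S_\s(Q')\}. \]
By \eqref{eqn:column} and its symmetric version, the number of points of $\Gamma_\s$ above
$x$ has average at most $\kappa^2$ on every interval. So it is at most $\kappa^2$ almost
everywhere. Put
\[ \mu_\s(B)=\int\#\big(B\cap\Gamma_\s\cap\pi_\s^{-1}(x)\big)\,dx . \]
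These measures are finite and atomless, and $\mu_\s(Q)=\lim_k\sum_{Q'}|S_\s(Q')|$, where
$Q'$ runs through the subsquares of $Q$ of side $2^{-k}$. It follows that
$\mu_1\le\kappa\mu_2$ and $\mu_2\le\kappa\mu_1$. Let $\mu=\mu_1+\mu_2$.

Since $\mu_1$ and $\mu_2$ are equivalent, $\mu$ is carried by a Borel set
$\Lambda\sbe\Gamma_1\cap\Gamma_2$ whose fibres in both directions have at most $\kappa^2$
points. Join two distinct points $(x,y)$, $(x',y')$ of $\Lambda$ if
$\{x,y\}\cap\{x',y'\}\ne\emptyset$. This is a Borel graph of degree at most $4\kappa^2-2$.
A Borel graph of degree at most $d$ on a standard Borel space has a proper Borel
colouring with $d+1$ colours \cite[Proposition 4.6]{KST}. Let
$\Lambda_1,\dots,\Lambda_L$ be the colour classes. Then (i) holds. The projections are
injective on $\Lambda_i$, so for Borel $B\sbe\Lambda_i$ the set $\pi_\s B$ is Borel and has
measure $\mu_\s(B)$. This gives (ii).
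\smallskip

(b) Let $\eta=\varepsilon/(2+2\kappa)$. Choose compact sets $C_i\sbe\Lambda_i$ whose union $C$
satisfies $\mu(\Delta^2\setminus C)<\eta$. They are disjoint. So, for all large $k$, each
square $Q$ of side $2^{-k}$ meets at most one of them. Denote its index by $i(Q)$, chosen
arbitrarily if there is none.

Fix such a $k$ and fix $\s$. Outside a set of measure less than $\eta$, a point $x$ has two
properties. All points of $\Gamma_\s$ above $x$ lie in $C$, and $x$ is a density point of
each of the finitely many sets $\pi_\s(\Lambda_i\cap Q)$, $\ell(Q)=2^{-k}$, that contain it.
For such $x$, all but finitely many $R\in\cR$ with $x\in R_\s$ lie in a square $Q$ of side
$2^{-k}$ with $x\in S_\s(Q)$. Then $Q$ contains a point of $\Gamma_\s$ above $x$. This point
lies in $C_{i(Q)}$, so $x\in\pi_\s(\Lambda_{i(Q)}\cap Q)$. By the density property, all but
finitely many of these $R$ satisfy the inequality in \eqref{eqn:good} for this $\s$ and
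$i=i(Q)$.

Consequently, for large $n$, the squares $R$ of side at most $2^{-n}$ that violate this
inequality form a set $\cX_\s$ with $s_\s(\cX_\s)<\eta$. Since $\cX\sbe\cX_1\cup\cX_2$, we
get $s_1(\cX)+s_2(\cX)\le2(1+\kappa)\eta=\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
${\rm (i)}\Longleftrightarrow{\rm (ii)}$ This follows from Semenov's theorem, because the
adjoint of $T_\tau$ is $T_{\tau^{-1}}$.
\smallskip

${\rm (iii)}\Longrightarrow{\rm (ii)}$ Let $\cE\sbe\cC_i$ and $A=\bigcup_{I\in\cE}A_I$.
Considering the maximal intervals of $\tau(\cE)$ gives $\delta|\tau(\cE)^*|\le|A|$.
Considering the maximal sets $A_I$ gives $\delta|A|\le|\cE^*|$. So $\tau$ satisfies
Semenov's condition, and by symmetry so does $\tau^{-1}$.
\smallskip

${\rm (ii)}\Longrightarrow{\rm (iii)}$ We apply Lemma \ref{lem:matchings} to the
$\kappa$-family $\cR=\{I\times\tau(I):I\in\cD\}$ and index the sets of the trees by
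$R\in\cR$.
\smallskip

(a) {\em Blocks.} We shall choose integers $0=n_0<k_1\le n_1<k_2\le n_2<\cdots$ and put
\[ \cR_j=\{R\in\cR:\ 2^{-n_{j+1}}<\ell(R)\le2^{-n_j}\}. \]
Let $\cX_0=\cR_0$, and for $j\ge1$ let $\cX_j$ consist of the squares in $\cR_j$ that are
not $k_j$-good. Split the rest of $\cR_j$ into sets $\cR_{j,i}$ according to an index $i$
for which \eqref{eqn:good} holds.

For each $i$ and each square $Q$ of side $2^{-k_j}$, Theorem \ref{thm:finite} applies to
$\cR_{j,i}[Q]$ and the restriction of $2\mu$ to $\Lambda_i\cap Q$. It yields finite unions of
squares $B_R$. We may assume that $B_R\sbe Q$, since intersecting with $Q$ preserves
its conclusions.

The integers are chosen recursively. Once $n_{j-1}$ is known, the sets $B_R$ of all
blocks up to $\cR_{j-2}$ can be constructed. We take $k_j$ so large that these sets are
unions of squares of side $2^{-k_j}$. By Lemma \ref{lem:matchings}(iii) we can choose
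$k_j$ and $n_j$ so that in addition
\begin{equation}\label{eqn:small}
 s_1(\cX_j)+s_2(\cX_j)\le\delta_0\,2^{-n_{j-1}-2}\qquad(j\ge1).
\end{equation}

(b) {\em The good squares.} Fix $i$ and a parity of $j$, and consider the union of the
corresponding sets $\cR_{j,i}$. The sets $B_R$ of this collection have property (i) of
Theorem \ref{thm:finite}. Within one block this is clear. If $j'\ge j+2$, then a set of
block $j'$ lies in one square of side $2^{-k_{j'}}$. Hence it is contained in, or disjoint
from, each set of block $j$. Now put
\[ A_R=\pi_1(B_R\cap\Lambda_i)\cup\pi_2(B_R\cap\Lambda_i). \]
By Lemma \ref{lem:matchings}(i), this operation preserves disjointness as well as
inclusion. So (T1) holds. By Lemma \ref{lem:matchings}(ii),
\[ |A_R|\le\frac{\ell(R)}2,\qquad
   |A_R\cap R_\s|\ge\frac{\mu(B_R\cap\Lambda_i\cap\Sigma_\s R_\s)}{1+\kappa}
   \ge\frac{\delta_0}{2+2\kappa}\ell(R). \]

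(c) {\em The remaining squares.} Apply Theorem \ref{thm:finite} to $\cX_j$ and the Lebesgue
measure on the diagonal. This gives a supporting tree $(A'_R)_{R\in\cX_j}$ with constant
$\delta_0$ inside $Z_j=\bigcup_{R\in\cX_j}(R_1\cup R_2)$. For $R\in\cX_j$ put
\[ A_R=A'_R\setminus\bigcup_{j'\ge j+2}Z_{j'} . \]
Sets from different blocks of the same parity are now disjoint, and (T1) is preserved
within each block. By \eqref{eqn:small}, the part removed has measure at most
$\delta_02^{-n_{j+1}-1}\le\delta_0\ell(R)/2$. So we obtain a supporting tree with constant
$\delta_0/2$ on the union of the $\cX_j$ with $j$ even, and another one for $j$ odd.
\smallskip

Altogether we have used $2L+2=8\kappa^2$ collections, and all trees have the constant
$\delta=\delta_0/(2+2\kappa)$.
\end{proof}

\end{document}
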